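\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\cofN}{\mathrm{cof}(\mathcal{N})}
\newcommand{\cv}[1]{\mathrm{cov}^*_{#1}(c\mathcal{N})}
\newcommand{\cvR}{\mathrm{cov}^*(c\mathcal{N})}
\newcommand{\ks}{\kappa_{\mathrm{sl}}}
\newcommand{\km}{\kappa_{\mathrm{m}}}
\newcommand{\diam}{\operatorname{diam}}

\title{Equally many translates of a compact nullset cover every nondiscrete locally compact abelian Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

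\begin{abstract}
We settle the abelian case of a question of Elekes, Stepr\=ans and T\'oth. The least number of translates of a compact nullset that can cover the group is the same for $\RR$, for $2^\omega$, and for every other nondiscrete locally compact abelian Polish group. This many translates also suffice in the nonabelian case. Moreover, a compact subset of an abelian group can be covered in this way using only translations from an arbitrarily prescribed perfect set. For compact sets of Hausdorff measure zero with respect to arbitrary gauge functions, we determine the corresponding cardinal in all these groups, abelian or not.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 03E17, 28C10; Secondary 22B05, 28A78}}
\insert\footins{\footnotesize{Key Words: compact nullset, translate, covering number, perfect set, locally compact group, slalom}}

\section*{Introduction}

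Gruenhage asked whether fewer than $2^\omega$ translates of a single compact nullset can cover $\RR$. By a theorem of Darji and Keleti \cite{DK}, no compact set of packing dimension less than $1$ will do. Elekes \cite{El} showed that a compact nullset $C_0$ of Erd\H os and Kakutani behaves differently. Every perfect set meets some translate of $C_0$ in uncountably many points, which answers a question from \cite{DK}, and it is consistent that fewer than $2^\omega$ translates of $C_0$ cover $\RR$. Elekes and Stepr\=ans \cite{ES} proved in $ZFC$ that $\cofN$ translates are enough. Here $\cofN$ is the cofinality of the null ideal, which is consistently smaller than $2^\omega$ \cite{BJ}.

These results have been extended in three directions. M\'ath\'e \cite{Ma} replaced $C_0$ by a compact set of Hausdorff dimension zero. Elekes and T\'oth \cite{ET} and Ab\'ert \cite{Ab} obtained the bound $\cofN$ in every nondiscrete locally compact Polish group. Finally, as remarked in \cite{ES,ET}, the bound can be lowered to a slalom number, and Cie\'slak \cite{Ci} recently gave estimates of this kind for the Cantor group. The optimal number of translates is the following cardinal from \cite{ES}.

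Throughout the paper $G$ and $H$ are nondiscrete locally compact Polish groups, $\mu$ is a left Haar measure, and translates are left translates. Perfect sets are nonempty. A subset of $G$ is \emph{commutative} if its elements pairwise commute.

\begin{definition}
$\cv{G}$ is the least cardinality of a set $A\subset G$ such that $AC=G$ for some compact nullset $C\subset G$. For $G=\RR$ we write $\cvR$.
\end{definition}

This cardinal is uncountable. Hence in computing it we may cover any set with nonempty interior instead of the whole group. The next question is \cite[Question 3.4]{ES}. It is repeated at the end of \cite{ET}, where it is also asked for abelian groups.

\begin{question}[Elekes--Stepr\=ans, Elekes--T\'oth]\label{q}
Does $\cv{G}=\cv{H}$ hold for all $G$ and $H$? Does it hold when $G$ and $H$ are abelian?
\end{question}

Our main theorem strengthens both results of \cite{El} and answers the second part.

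\begin{theorem}\label{main}
Let $H$ be abelian and let $G$ be arbitrary. Suppose that $P\subset G$ is a commutative perfect set and $L\subset G$ is compact. Then there is a compact nullset $C\subset G$ such that
\begin{enumerate}
\item[(i)] for every perfect set $Q\subset L$ there is $p\in P$ for which $pC\cap Q$ is uncountable;
\item[(ii)] $L\subset AC$ for some $A\subset P$ with $|A|\le\cv{H}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{equal}
$\cv{G}\le\cvR$ for every $G$, with equality whenever $G$ is abelian.
\end{corollary}

Thus the bound $\cofN$ of \cite{ET,Ab} is replaced by the best bound that can hold for all groups at once. Theorem \ref{main} also gives more on the real line. Erd\H os, Kunen and Mauldin \cite{EKM} proved that for every perfect $P\subset\RR$ there is a closed nullset $F$ with $P+F=\RR$. We obtain a common strengthening of their theorem and that of \cite{El,ES}.

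\begin{corollary}\label{line}
For every perfect set $P\subset\RR$ there are a closed nullset $F\subset\RR$ and a set $A\subset P$ such that $A+F=\RR$ and $|A|=\cvR\le\cofN$.
\end{corollary}

The earlier proofs translate a slalom into the nullset. We instead start from an arbitrary covering of one group and imitate it in another. The difficulty is that the two groups satisfy different relations. For instance, a translation of $2^\omega$ is an involution, so it cannot keep moving a real parameter in one direction. We get around this by running four copies of the given covering side by side, in such a way that at each point at least one copy moves in the right direction.

We do not settle the first part of Question \ref{q}. In Section \ref{s:nonab} we reduce it to a single equality, by identifying the smallest value of $\cv{G}$. In Section \ref{s:haus} we answer its analogue for Hausdorff measures in all groups.

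\section{Transferring a covering to a perfect set}

We write $\lambda$ for the normalized Haar measure of a compact abelian group, and $\|s\|$ for the distance of $s\in\TT=\RR/\ZZ$ from $0$.

\begin{definition}
A \emph{scheme} is a sequence $(K_n,D_n,T_n)_{n\in\omega}$, where $K_n$ is a compact metrizable abelian group (possibly finite), $D_n\subset K_n$ is Borel, $\lambda(D_n)\to0$, and $T_n\subset K_n$ is finite and nonempty. We say that $f\in\prod_n T_n$ \emph{catches} $z\in\prod_n K_n$ if $z(n)-f(n)\in D_n$ for every $n$.
\end{definition}

Both parts of Theorem \ref{main} will come from the following result.

\begin{theorem}\label{transfer}
Let $(K_n,D_n,T_n)_{n\in\omega}$ be a scheme, $P\subset G$ a commutative perfect set, and $L\subset G$ compact. There are a compact nullset $C\subset G$, a map $a:\prod_nT_n\to P$, and Borel maps $z_n:L\to K_n$ with finite ranges such that, for all $x\in L$ and $f\in\prod_nT_n$,
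\[
f\text{ catches }(z_n(x))_{n\in\omega}\quad\Longrightarrow\quad x\in a(f)C.
\]
\end{theorem}

The proof needs two lemmas. Call $u_1,\dots,u_m\in G$ \emph{irredundant} if they pairwise commute and no $u_l$ lies in the subgroup generated by the $u_j$ with $j\ne l$.

\begin{lemma}\label{char}
Let $u_1,\dots,u_m\in G$ be irredundant and $\varepsilon>0$. There are Borel maps $\psi_1,\dots,\psi_m:G\to\TT$ such that for all $y\in G$ and all $l$,
\[
\|\psi_l(u_ly)-\psi_l(y)\|>\tfrac14,\qquad
\|\psi_l(u_jy)-\psi_l(y)\|<\varepsilon\quad(j\ne l).
\]
\end{lemma}

\begin{proof}
The closed subgroup $\Gamma$ generated by the $u_j$ is locally compact and abelian. Fix $l$. The image of $u_l$ in the abstract quotient $\Gamma/\langle u_j:j\ne l\rangle$ is nontrivial. Every nontrivial cyclic group has a homomorphism into $\TT$ that sends a given generator to a point of norm at least $1/3$. As $\TT$ is divisible, such a homomorphism extends to the whole quotient. So there is a homomorphism $\xi_l:\Gamma\to\TT$, perhaps discontinuous, with $\|\xi_l(u_l)\|\ge1/3$ and $\xi_l(u_j)=0$ for $j\ne l$.

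By Kronecker's approximation theorem \cite[Theorem 1.8.3]{Ru}, any homomorphism of a locally compact abelian group into $\TT$ can be approximated arbitrarily well on a finite set by continuous ones. Hence there is a continuous homomorphism $\chi_l:\Gamma\to\TT$ with $\|\chi_l(u_l)\|>1/4$ and $\|\chi_l(u_j)\|<\varepsilon$ for $j\ne l$.

Since $\Gamma$ is closed, there is a Borel map $s:G\to G$ that is constant on each coset $\Gamma y$ and satisfies $s(y)\in\Gamma y$ \cite[Theorem 12.17]{Ke}. Put $\psi_l(y)=\chi_l(ys(y)^{-1})$. Then $\psi_l(uy)=\chi_l(u)+\psi_l(y)$ for every $u\in\Gamma$, and the lemma follows.
\end{proof}

The next lemma is the key step. Its measure bound does not depend on $m$.

\begin{lemma}\label{four}
Let $u_1,\dots,u_m\in G$ be irredundant, and let $L,M\subset G$ be compact sets with $u_j^{-1}L\subset M$ for every $j$. For $c=0,1,2,3$ let $K_c$ be a compact metrizable abelian group, $D_c\subset K_c$ a Borel set, and $t_{1,c},\dots,t_{m,c}\in K_c$. Then for every $\eta>0$ there are maps $\varphi_c:G\to K_c$ and a Borel set $B\subset M$ such that
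\[
\mu(B)\le\mu(M)\sum_{c<4}\lambda(D_c)+\eta
\]
and, for all $x\in L$ and all $j$,
\begin{equation}\label{e:four}
\varphi_c(x)-t_{j,c}\in D_c\text{ for every }c<4\quad\Longrightarrow\quad u_j^{-1}x\in B.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $4m^2\varepsilon\mu(M)\le\eta$, and take the maps $\psi_l$ from Lemma \ref{char}. Fix parameters $\theta\in\TT$ and $w_c\in K_c$, to be specified later. Define colourings $\gamma_l:G\to\{0,1,2,3\}$ by
\[
\gamma_l(y)=c\iff\psi_l(y)+\theta\in\left[\tfrac c4,\tfrac{c+1}4\right).
\]
By Lemma \ref{char}, $\gamma_l(u_ly)\ne\gamma_l(y)$ for every $y$. Put
\[
\varphi_c(y)=w_c-\sum_{l:\ \gamma_l(y)=c}t_{l,c}.
\]
Let $B$ be the set of those $y\in M$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi_c(y)\in D_c$ for some $c<4$;
\item[(b)] $\gamma_l(u_jy)\ne\gamma_l(y)$ for some $j\ne l$.
\end{enumerate}

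We check \eqref{e:four}. Let $x$ and $j$ satisfy its hypothesis, and put $y=u_j^{-1}x\in M$. We may assume that (b) fails for $y$, so $\gamma_l(x)=\gamma_l(y)$ for all $l\ne j$. Let $c=\gamma_j(y)$. Since $\gamma_j(x)\ne c$, the sum defining $\varphi_c(y)$ consists of the terms of the sum defining $\varphi_c(x)$ together with $t_{j,c}$. Therefore
\[
\varphi_c(y)=\varphi_c(x)-t_{j,c}\in D_c,
\]
and $y\in B$ by (a).

Now choose $\theta,w_0,\dots,w_3$ independently according to the Haar measures, and fix $y\in M$. Each $\varphi_c(y)$ is uniformly distributed in $K_c$, so (a) has probability at most $\sum_c\lambda(D_c)$. For $j\ne l$, the two colours in (b) can differ only if one of the four division points falls on a given arc of length less than $\varepsilon$. So (b) has probability at most $4m^2\varepsilon$. Both conditions are jointly Borel in $y$ and the parameters. By Fubini's theorem the expectation of $\mu(B)$ is at most $\mu(M)\sum_c\lambda(D_c)+\eta$, and some choice of the parameters satisfies this bound.
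\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Shrinking $P$, we may assume that it is homeomorphic to the Cantor set. Put $M=P^{-1}L$ and $\Sigma_n=\prod_{i<4n}T_i$. We recursively construct nonempty clopen subsets $U_\sigma$ of $P$ for $\sigma\in\Sigma_n$, starting with $U_\emptyset=P$. Step $n$ also produces the maps $z_{4n},\dots,z_{4n+3}$ and a compact set $C_n$.

Suppose that the $U_\sigma$ have been defined for $\sigma\in\Sigma_n$. First choose an irredundant family of points
\[
u_\sigma\in U_{\sigma|4n}\qquad(\sigma\in\Sigma_{n+1}).
\]
To see that this is possible, pick the points independently according to atomless Borel probability measures on these Cantor sets. Any finite set generates a countable subgroup, so by Fubini's theorem the family is almost surely irredundant.

Apply Lemma \ref{four} to these points, with the groups $K_{4n+c}$, the sets $D_{4n+c}$, the elements $t_{\sigma,c}=\sigma(4n+c)$, and $\eta=2^{-n}$. We get maps $\varphi_c$ and a set $B$. Choose an open set $O_n\supset B$ with
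\begin{equation}\label{e:small}
\mu(O_n)\le\mu(M)\sum_{c<4}\lambda(D_{4n+c})+2^{1-n}.
\end{equation}
For $x\in L$ let
\[
\Sigma(x)=\{\sigma\in\Sigma_{n+1}:\varphi_c(x)-\sigma(4n+c)\in D_{4n+c}\text{ for every }c<4\}.
\]
By \eqref{e:four}, $u_\sigma^{-1}x\in O_n$ for all $\sigma\in\Sigma(x)$. By continuity there are a compact neighbourhood $W_x$ of $x$ in $L$ and clopen neighbourhoods $U^x_\sigma$ of $u_\sigma$ in $P$ such that
\[
(U^x_\sigma)^{-1}W_x\subset O_n\qquad(\sigma\in\Sigma(x)).
\]
For $\sigma\in\Sigma_{n+1}\setminus\Sigma(x)$ put $U^x_\sigma=P$. Cover $L$ by finitely many sets $W_{x_1},\dots,W_{x_k}$, and define
\[
U_\sigma=U_{\sigma|4n}\cap\bigcap_{i=1}^kU^{x_i}_\sigma\quad(\sigma\in\Sigma_{n+1}),\qquad
C_n=\bigcup_{i=1}^k\ \bigcup_{\sigma\in\Sigma(x_i)}U_\sigma^{-1}W_{x_i}.
\]
Then $u_\sigma\in U_\sigma$, and $C_n$ is a compact subset of $O_n$. For $x\in L$ set $z_{4n+c}(x)=\varphi_c(x_i)$, where $i$ is least with $x\in W_{x_i}$. These four maps are Borel and have finite ranges. This completes step $n$.

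The set $C=\bigcap_nC_n$ is compact, and it is null by \eqref{e:small}. For $f\in\prod_nT_n$ let $a(f)$ be any point of $\bigcap_nU_{f|4n}$, which is nonempty by compactness.

Suppose that $f$ catches $(z_n(x))_n$. Fix $n$, let $\sigma=f|(4n+4)$, and let $i$ be the index used for $x$ in step $n$. Then $\sigma\in\Sigma(x_i)$, so
\[
a(f)^{-1}x\in U_\sigma^{-1}W_{x_i}\subset C_n.
\]
As $n$ was arbitrary, $x\in a(f)C$.
\end{proof}

\section{The question of Darji and Keleti with prescribed translations}

The union of two compact nullsets is a compact nullset, so the two parts of Theorem \ref{main} can be proved separately. For the first part we pass to a slowly branching perfect subset, an idea taken from \cite{El}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $K_n=T_n=(\ZZ/(n+1)^2\ZZ)^{n+1}$, and let $D_n$ consist of the vectors with at least one zero coordinate. Then $\lambda(D_n)\le1/(n+1)$, so this is a scheme. Given $v_0,\dots,v_n\in K_n$, the vector $t$ whose $i$th coordinate is that of $v_i$ satisfies $v_i-t\in D_n$ for every $i$. Take $C$, $a$ and the $z_n$ from Theorem \ref{transfer}.

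Let $Q\subset L$ be perfect. Every uncountable Borel set contains a perfect set, so every perfect subset of $L$ has a perfect subset on which a given $z_n$ is constant. For each $n$ we construct a list of $n+1$ pairwise disjoint perfect subsets of $Q$, on each of which $z_n$ is constant. The first list consists of one such set for $z_0$. To obtain the next list, remove the first member and append two disjoint perfect subsets of it at the end. Then shrink every member to make $z_{n+1}$ constant on it.

Let $Q_n$ be the union of the $n$th list and $Q'=\bigcap_nQ_n$. Every member is eventually split, so $|Q'|=2^\omega$ by compactness. Since $z_n$ takes at most $n+1$ values on $Q'$, a single $f$ catches $(z_n(x))_n$ for all $x\in Q'$. Hence $Q'\subset a(f)C\cap Q$.
\end{proof}

\section{Answer to the question of Elekes and T\'oth}

We now show that every covering of an abelian group gives rise to a scheme.

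\begin{lemma}\label{extract}
Let $H$ be abelian. There are a scheme $(K_n,D_n,T_n)_{n\in\omega}$ and a set $F\subset\prod_nT_n$ with $|F|\le\cv{H}$ such that every element of $\prod_nK_n$ is caught by a member of $F$.
\end{lemma}

\begin{proof}
Put $\kappa=\cv{H}$, and let $H=A'+C'$, where $|A'|=\kappa$ and $C'$ is a compact nullset. We first pass to a compact group. By the structure theorem \cite[Theorem 2.4.1]{Ru}, $H$ has an open subgroup $H_0\cong\RR^d\times H_1$ with $H_1$ compact. The set $C'$ is contained in finitely many cosets $h_i+H_0$. The compact nullset $C''=\bigcup_i(C'-h_i)\cap H_0$ covers $H_0$ when translated by the elements of $\bigcup_i(A'+h_i)\cap H_0$. Since $C''+\ZZ^d$ is null, the image $C$ of $C''$ in the compact group $K=H_0/\ZZ^d$ is a compact nullset. Thus $K=A+C$ for some $A\subset K$ with $|A|\le\kappa$.

Fix an invariant compatible metric on $K$ bounded by $1$, and write $|v|$ for the distance of $v$ from $0$. We define numbers $r_n>0$ and finite sets $N_n\subset K$ such that every point of $K$ is within $r_n$ of $N_n$. Let $r_0=1$ and $N_0=\{0\}$. Given $r_n$ and $N_0,\dots,N_n$, the set
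\[
E_n=N_n-\sum_{i<n}(N_{i+1}-N_i)
\]
is finite, so $C+E_n$ is a compact nullset. Choose $0<r_{n+1}\le r_n/2$ so small that
\[
D_n=\{v\in K:\operatorname{dist}(v,C+E_n)\le4r_{n+1}\}
\]
has measure at most $2^{-n}$. Then choose $N_{n+1}$.

Put $K_n=K$ and $T_n=N_{n+1}$. For $a\in A$ pick $f_a(n)\in T_n$ with $|a-f_a(n)|\le r_{n+1}$, and let $F=\{f_a:a\in A\}$.

Let $z\in K^\omega$ be arbitrary. Choose $w_n\in N_{n+1}$ and $v_n\in N_n$ with
\[
|z(n)-w_n|\le r_{n+1},\qquad|w_n-v_n|\le r_n,
\]
and put $x_n=w_n-v_n$. The series $x=\sum_nx_n$ converges, and $|\sum_{i>n}x_i|\le2r_{n+1}$. Take $a\in A$ with $x-a\in C$. For every $n$,
\[
w_n-a=(x-a)+\Big(v_n-\sum_{i<n}x_i\Big)-\sum_{i>n}x_i.
\]
The first term lies in $C$ and the second in $E_n$, so $w_n-a$ is within $2r_{n+1}$ of $C+E_n$. Also, $z(n)-f_a(n)$ is within $2r_{n+1}$ of $w_n-a$. Hence $z(n)-f_a(n)\in D_n$ for every $n$, that is, $f_a$ catches $z$.
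\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Theorem \ref{transfer} to the scheme of Lemma \ref{extract}, and let $A=\{a(f):f\in F\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
Suppose that $G$ contains a commutative perfect set. Taking $L$ with nonempty interior in Theorem \ref{main}, we get $\cv{G}\le\cv{H}$ for every abelian $H$. An abelian $G$ is itself a commutative perfect set, so by symmetry $\cv{G}=\cvR$ in that case.

It remains to find a commutative perfect set in an arbitrary $G$. By the Gleason--Yamabe theorem \cite{MZ}, there are an open subgroup $G'$ of $G$ and a compact normal subgroup $N$ of $G'$ such that $G'/N$ is a Lie group. If $N$ is finite, then $G'$ is a Lie group of positive dimension, and we take the closure of a nontrivial one-parameter subgroup. If $N$ is infinite, we use Zelmanov's theorem \cite{Ze} that every infinite compact group has an infinite abelian subgroup. The closure of such a subgroup of $N$ is an infinite compact abelian group, hence a commutative perfect set.
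\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
Apply Theorem \ref{main} with $G=H=\RR$ and $L=[0,1]$, and put $F=C+\ZZ$. This is a closed nullset with $A+F=\RR$. Since $(A+\ZZ)+C=\RR$, the cardinality of $A$ cannot be less than $\cvR$. The inequality $\cvR\le\cofN$ is \cite[Theorem 2.1]{ES}.
\end{proof}

\section{The nonabelian case}\label{s:nonab}

By Corollary \ref{equal}, the largest value of $\cv{G}$ is $\cvR$. The smallest value turns out to be a slalom number. As usual, we identify a natural number with the set of its predecessors.

\begin{definition}
$\ks$ is the least cardinal $\kappa$ such that, for some $b:\omega\to\omega\setminus\{0\}$, the space $\prod_nb(n)$ can be covered by $\kappa$ sets of the form $\prod_nS(n)$, where $S(n)\subset b(n)$ and $|S(n)|\le b(n)/2$ for every $n$.
\end{definition}

\begin{theorem}\label{least}
$\ks\le\cv{G}$ for every $G$. Equality holds for the product $\prod_{k\ge1}\mathrm{Sym}(k)$ of the finite symmetric groups.
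\end{theorem}

For $G=2^\omega$ the inequality is already implicit in the description of closed nullsets by Bartoszy\'nski and Shelah \cite{BS}; see also \cite{Ci}.

Here and in the next section we use the following observation. Let $V_n$ be compact symmetric neighbourhoods of the identity $e$ with $V_{n+1}^2\subset V_n$. By induction, $V_nV_{n+1}\cdots V_k\subset V_n^2$ for $k\ge n$. So if $t_n\in V_n$, then the products $g_n=t_0\cdots t_n$ lie in $V_0^2$, and they have a cluster point $g$ with
\begin{equation}\label{e:tail}
g\in g_nV_{n+1}^2\qquad\text{for every }n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{least}]
Let $G=AC$ with $C$ a compact nullset. We construct neighbourhoods $V_n$ as above, numbers $b(n)$, and points $x_{n,i}\in V_n$ for $i<b(n)$. Start with any $V_0$.

At step $n$ let $R_n$ be the finite set of all products $x_{0,i_0}\cdots x_{n-1,i_{n-1}}$, with $R_0=\{e\}$. Choose a compact symmetric neighbourhood $W_n$ of $e$ such that
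\[
\mu(W_nCW_n)<\frac{\mu(V_n)}{2|R_n|}.
\]
The elements $g$ for which $gCW_n$ meets $V_n$ form a compact set. Cover it by finitely many sets $g_sW_n$. By the law of large numbers, applied to uniformly random points of $V_n$, there are $b(n)\ge1$ and $x_{n,i}\in V_n$ such that each set $g_sW_nCW_n$ contains $x_{n,i}$ for at most $b(n)/(2|R_n|)$ indices $i<b(n)$. The same bound then holds for $gCW_n$, for every $g\in G$. Finally, choose $V_{n+1}$ with $V_{n+1}^2\subset V_n\cap W_n$.

For $a\in A$ let
\[
S_a(n)=\{i<b(n):rx_{n,i}\in aCW_n\text{ for some }r\in R_n\}.
\]
Then $|S_a(n)|\le b(n)/2$. Given $(i_n)_n\in\prod_nb(n)$, apply \eqref{e:tail} with $t_n=x_{n,i_n}$, and take $a\in A$ with $g\in aC$. For every $n$ we have $g_n\in gW_n\subset aCW_n$, so $i_n\in S_a(n)$. Hence $\ks\le|A|$.

Now let $G=\prod_k\mathrm{Sym}(k)$, and take $b$ and a covering that witness $\ks$. Choose $0<k_0<k_1<\cdots$ with $2b(n)$ dividing $k_n$. Pulling the covering back by reduction modulo $b(n)$, we cover $\prod_nk_n$ by $\ks$ sets $\prod_nS(n)$ with $|S(n)|\le k_n/2$. The set
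\[
C=\{g\in G:g_{k_n}(0)<k_n/2\text{ for every }n\}
\]
is a compact nullset. For each $S$ in the covering choose $a\in G$ such that $a_{k_n}^{-1}$ maps $S(n)$ into $\{0,\dots,k_n/2-1\}$ for every $n$. Then $aC$ contains every $g$ with $(g_{k_n}(0))_n\in\prod_nS(n)$. So these $\ks$ translates cover $G$.
\end{proof}

\section{Answer to the analogous question for Hausdorff measures}\label{s:haus}

A \emph{gauge} is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We equip $G$ with any compatible left invariant metric $\rho$, and denote the Hausdorff measure with gauge $h$ by $\iH^h$.

\begin{definition}
$\km$ is the least infinite cardinal $\kappa$ with the following property. For every $b:\omega\to\omega\setminus\{0\}$ there are a partition of $\omega$ into finite intervals $J_0,J_1,\dots$ and a set $F\subset\prod_jb(j)$ with $|F|\le\kappa$ such that
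\[
\forall x\in\prod_jb(j)\ \ \exists y\in F\ \ \forall n\ \ \exists j\in J_n\quad x(j)=y(j).
\]
\end{definition}

This kind of matching appears in Shelah's characterization of meager-additive sets \cite{Sh}, and Zindulka \cite{Zi} connected those sets with Hausdorff measures. Cardinals built from the same relation are studied in \cite{CMR,Ci}. The point here is that one partition must serve the whole family $F$.

The next theorem extends M\'ath\'e's theorem \cite{Ma} to all groups and determines the exact number of translates needed to handle all gauges. We claim no novelty for the bound $\cofN$ on the real line.

\begin{theorem}\label{haus}
For every $G$ and every infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa\ge\km$.
\item[(b)] For every gauge $h$ there is a compact set $C\subset G$ with $\iH^h(C)=0$ such that $\kappa$ translates of $C$ cover $G$.
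\end{enumerate}
Moreover, $\km\le\cofN$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix $h$ and a compact symmetric neighbourhood $V_0$ of $e$. It is enough to cover $V_0$. Given $V_j$, choose a finite set $N_j$ with $V_0^3\subset V_jN_j$. Then choose a compact symmetric neighbourhood $V_{j+1}$ of $e$ such that $V_{j+1}^2\subset V_j$, each set $V_{j+1}^3p$ with $p\in N_j$ has diameter at most $2^{-j}$, and
\[
\sum_{p\in N_j}h\big(\diam(V_{j+1}^3p)\big)\le2^{-j}.
\]
By compactness of $V_0^2$ there is a neighbourhood $W_j$ of $e$ with $g^{-1}W_jg\subset V_{j+1}$ for all $g\in V_0^2$. Take a finite set $X_j\subset V_0$ with $V_0\subset W_jX_j$.

Apply the definition of $\km$ to $\prod_jX_j$ to obtain intervals $J_n$ and a family $F$ with $|F|\le\kappa$. The set
\[
C=\bigcap_n\ \bigcup_{j\in J_n}V_{j+1}^3N_j
\]
is compact, and $\iH^h(C)=0$ because $\sum_{j\in J_n}2^{-j}\to0$.

Fix $y\in F$ and put $g_{-1}=e$. Given $g_{j-1}\in V_0^2$, we have $g_{j-1}^{-1}y(j)\in V_0^3$. So we can write $g_{j-1}^{-1}y(j)=t_jp_j$ with $t_j\in V_j$ and $p_j\in N_j$. Let $g_j=g_{j-1}t_j=t_0\cdots t_j\in V_0^2$. Then $g_j^{-1}y(j)=p_j$. Let $a_y$ be a cluster point as in \eqref{e:tail}. Whenever $x\in W_jy(j)$,
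\[
a_y^{-1}x\in V_{j+1}^2\,(g_j^{-1}W_jg_j)\,p_j\subset V_{j+1}^3N_j.
\]
Now let $x\in V_0$, and pick $x'\in\prod_jX_j$ with $x\in W_jx'(j)$ for every $j$. Some $y\in F$ agrees with $x'$ somewhere in each $J_n$. For this $y$ we get $x\in a_yC$.

(b)$\Rightarrow$(a). Fix $b$. As $G$ contains a Cantor set, there is a topological embedding $\iota:\prod_jb(j)\to G$. By compactness there are numbers $r_j$, strictly decreasing to $0$, such that
\[
\rho(\iota(x),\iota(x'))\le r_j\quad\Longrightarrow\quad x(j)=x'(j).
\]
Choose a gauge with $h(r_j)=1/(j+1)$ for every $j$. Let $G=AC$, where $|A|\le\kappa$, $C$ is compact and $\iH^h(C)=0$.

For each $k\in\omega$, compactness of $C$ and continuity of $h$ give a finite cover of $C$ by sets $Y_0,\dots,Y_m$ with $\sum_ih(\diam Y_i)<1/(k+1)$. List them in order of nonincreasing diameter. Then
\[
h(\diam Y_i)<\frac1{(k+1)(i+1)}\le\frac1{k+i+1}=h(r_{k+i}),
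\]
so $\diam Y_i<r_{k+i}$. Using this repeatedly, we obtain a partition of $\omega$ into finite intervals $J_n$ and sets $U_j$ with $\diam U_j<r_j$ such that $C\subset\bigcup_{j\in J_n}U_j$ for every $n$.

Let $a\in A$. Since $\rho$ is left invariant, all $x$ with $\iota(x)\in aU_j$ have the same $j$th coordinate. Call it $y_a(j)$, and put $y_a(j)=0$ if there is no such $x$. If $\iota(x)\in aC$, then $x$ agrees with $y_a$ somewhere in each $J_n$. Hence $F=\{y_a:a\in A\}$ is as required.

For the last assertion we use Bartoszy\'nski's theorem in the following form (see \cite[Theorem 2.3.9]{BJ} and \cite[Section 2]{ET}): a product $\prod_nZ_n$ of countable sets can be covered by $\cofN$ sets $\prod_nS_n$ with $1\le|S_n|\le n+1$. Given $b$, take consecutive intervals $J_n$ of length $n+1$, and let $Z_n=\prod_{j\in J_n}b(j)$. For each member of the covering, enumerate $S_n$ as $\{s_j:j\in J_n\}$, allowing repetitions, and put $y(j)=s_j(j)$. Any $x$ with $x|J_n\in S_n$ for all $n$ agrees with $y$ somewhere in each $J_n$. So these functions $y$ witness $\km\le\cofN$.
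\end{proof}

\section{Remarks and open problems}

Taking $G=\RR$ and $h(r)=r$ in Theorem \ref{haus}, we see that $\cvR\le\km$. Altogether, for every $G$,
\[
\ks\le\cv{G}\le\cvR\le\km\le\cofN.
\]

The cardinal $\mathrm{non}(\mathcal E^*)$ estimated in \cite{Ci} is defined like $\cv{2^\omega}$, but with $F_\sigma$ nullsets in place of compact ones. The two are equal. Indeed, an $F_\sigma$ nullset in $2^\omega$ is a union of a sequence of compact sets whose diameters tend to $0$. If we translate each of them to contain $0$, their union becomes a compact nullset. By Corollary \ref{equal}, all estimates for $\mathrm{non}(\mathcal E^*)$ therefore hold for the real line and for every abelian $G$.

By Corollary \ref{equal} and Theorem \ref{least}, what remains of Question \ref{q} is equivalent to the following.

\begin{question}
Is $\cvR=\ks$ provable in $ZFC$?
\end{question}

Our method does not decide this. The formula for $\varphi_c$ in Lemma \ref{four} requires the groups of the scheme to be commutative, so it cannot imitate the covering of $\prod_k\mathrm{Sym}(k)$ from Theorem \ref{least}.

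\end{document}
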